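# Compactifications of Polynomial Mappings in $\mathbb C^N$ and the Classification of Hénon Mappings at Infinity

Claude

*Autonomous unpublished manuscript*

## I. Introduction

Consider a composition $G=H_k\circ\dots\circ H_1$ of Hénon mappings
$$H_n(x,y)=\bigl(p_n(x)-a_ny,\ x\bigr),\qquad a_n\ne0,$$
with $p_n$ monic of degree $d_n\ge2$. Up to conjugacy, these are all the non-elementary polynomial automorphisms of $\mathbb C^2$ [FM].

For $\mathbb K=\mathbb R$ or $\mathbb C$, a *ball compactification* of $\mathbb K^N$ is a space homeomorphic to a closed ball, with $\mathbb K^N$ as its interior. Hubbard and Oberste-Vorth [HO1] extended a single Hénon mapping to such a ball; see also [Bu]. Hubbard, Papadopol and Veselov [HPV] used blow-ups to build a canonical one for every $G$. On its boundary $S$, the mapping $G$ induces a homeomorphism $g$ with an attracting and a repelling solenoid. (We use the numbering of the arXiv version of [HPV].) For arbitrary polynomial mappings of $\mathbb C^2$ there are the algebraic compactifications of Favre and Jonsson [FJ], on which points of indeterminacy generally remain.

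This leaves two questions, which to our knowledge have stayed open. Which polynomial mappings extend to a ball? When are two of the mappings $g$ conjugate? This paper answers both.

**–Extension to a ball.** *Every polynomial mapping of $\mathbb C^N$ or $\mathbb R^N$ extends continuously to a ball compactification, and one ball can be chosen to serve any countable family* (Theorem III.1). The mappings need not be invertible, proper or dominant. In particular, every countable group of polynomial automorphisms acts on a closed ball. For $N\ge2$ the full automorphism group extends to no ball compactification (Theorem III.2), so countability cannot be dropped. For Hénon–Sibony mappings in any dimension, Theorem IV.1 also identifies the attractor and the repeller at infinity.

**–Classification at infinity.** *The degrees $d_n$ and the angles $\arg a_n$, taken modulo an explicit finite group, form a complete conjugacy invariant of $g$* (Theorem VI.1). For single Hénon mappings, $g$ and $g'$ are conjugate if and only if
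$$d'=d\qquad\text{and}\qquad\arg a'\equiv\pm\arg a\pmod{2\pi}.$$
That equal arguments suffice was conjectured at the end of Section X of [HPV]. The necessity sharpens Theorem X.8 there, which recovers $\arg a$ only modulo $2\pi/(d-1)$. It also corrects that theorem: the sign must be allowed, because of complex conjugation.

**–Moduli near the sphere.** One might hope that the same invariants classify the mappings on a neighborhood of $S$. This is false: the arguments of the critical values of $p$ are further invariants (Theorem VII.1). We do not obtain a complete classification near $S$.

Several ideas are borrowed. Projective limits of real oriented blow-ups come from [HPV], as does the use of sequence spaces, credited there to Friedland. The locus where forward and backward angles are dependent is the "critical locus" of [HPV]. It became the non-transversality locus of [HO2], where general linked solenoid mappings are shown to have infinite-dimensional moduli. We add two things. Proposition II.3 replaces the study of individual blow-ups by an argument valid in all dimensions. Lemma VI.5 uses the holonomy of the curves on which both angles are constant, which carries more information than the critical locus.

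### Outline of the paper

- Section II: Real oriented blow-ups and projective limits.
- Section III: Extending polynomial mappings to a ball.
- Section IV: Solenoids for Hénon–Sibony mappings.
- Section V: The sphere at infinity of a composition of Hénon mappings.
- Section VI: Conjugacy classes at infinity.
- Section VII: Conjugacies near the sphere at infinity.

## II. Real oriented blow-ups and projective limits

### Models

A *model* is a smooth projective variety $X$ over $\mathbb K$ containing affine $N$-space as a dense open subset, whose complement $D$ is a divisor with simple normal crossings. We use two classical theorems.

**Resolution** ([Hi]; see [Ko, Theorem 10.45]). *Let $Z$ be a projective variety containing affine space as a dense open subset. There is a model $X$ with a morphism $X\to Z$ which is an isomorphism over the open set where $Z$ is smooth and the boundary is empty or a simple normal crossings divisor.*

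**Brown's theorem** [Br, Theorem 4]. *Let $M_0\leftarrow M_1\leftarrow\cdots$ be a sequence of compact metric spaces in which each mapping is a uniform limit of homeomorphisms. Then the projective limit is homeomorphic to $M_0$.*

Near a point of $X(\mathbb K)$, choose coordinates in which $D=\{z_1\cdots z_s=0\}$. For $i\le s$, replace $z_i$ by polar coordinates $(r_i,u_i)$, where $z_i=r_iu_i$, $r_i\ge0$, $u_i\in\mathbb K$ and $|u_i|=1$. These charts define the *real oriented blow-up* $\widehat X$ (see [A], [KN], [PP]). It is a compact smooth manifold with corners, whose interior is $\mathbb K^N$. For $X=\mathbb P^N$ it is the radial compactification, a closed ball. For complex surfaces it is the space used in [HPV], by Corollary VI.9 of that paper.

The following standard computation also shows that the charts are compatible.

**Lemma II.1.** *A morphism of models $\phi:X'\to X$ sending affine space into affine space induces a smooth mapping $\widehat\phi:\widehat X'\to\widehat X$.*

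*Proof.* For $i\le s$, the function $z_i\circ\phi$ vanishes only on $D'$. So locally it equals $e\prod (z'_j)^{m_j}$, with $e$ a unit and $m_j\ge0$. Its polar coordinates are $|e|\prod(r_j')^{m_j}$ and $(e/|e|)\prod(u'_j)^{m_j}$, which are smooth on $\widehat X'$. ∎

### Approximation by homeomorphisms

We compare two models by pushing both onto the same compact subset of $\mathbb K^N$. This is in the spirit of Durfee's treatment of neighborhoods of algebraic sets [Du].

**Lemma II.2.** *Let $M$ be a compact smooth manifold with corners. Let $\rho:M\to[0,\infty)$ be locally of the form $e\,r_1^{m_1}\cdots r_s^{m_s}$, where $e>0$ is smooth, the $r_i$ define the boundary faces, and all $m_i>0$. Given $\eta>0$, for every sufficiently small $\epsilon>0$ there is a homeomorphism $M\to\{\rho\ge\epsilon\}$ moving points by less than $\eta$.*

*Proof.* A partition of unity gives a smooth vector field $\xi$ with $\xi r_i>0$ wherever $r_i=0$. Let $\Phi_t$, $t\ge0$, be its flow. For each $\tau>0$, the mapping $(b,t)\mapsto\Phi_t(b)$ embeds $\partial M\times[0,\tau]$ as a collar. Indeed, trajectories never return to $\partial M$, and in a flow box $M$ is the region above the graph of a continuous function.

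In the interior,
$$\xi\log\rho=\xi\log e+\sum m_i\,\frac{\xi r_i}{r_i},$$
which is positive near $\partial M$. Fix $\tau$ so small that every collar segment has diameter less than $\eta$ and $\rho$ increases strictly along it.

Let $\epsilon$ be less than the minimum of $\rho$ outside the image of $\partial M\times[0,\tau)$. Then $\rho(\Phi_t(b))=\epsilon$ for exactly one $t=t(b)\in(0,\tau)$, and $t(b)$ is continuous. Map $[0,\tau]$ affinely onto $[t(b),\tau]$ on each segment, and use the identity outside the collar. ∎

**Proposition II.3.** *If a morphism of models $\pi:X'\to X$ is the identity on affine space, then $\widehat\pi$ is a uniform limit of homeomorphisms.*

*Proof.* Affine space is dense in its inverse image under $\pi$. It is also closed there, being the image of a section. Hence $\pi^{-1}(D)=D'$ as sets.

Patch the functions $|z_1\cdots z_s|$ by a partition of unity on $X(\mathbb K)$, and call the result $\rho$. Lemma II.2 applies to $\rho$ on $\widehat X$. It also applies to $\rho\circ\widehat\pi$ on $\widehat X'$, where all exponents are positive because $\pi^{-1}(D)=D'$. For small $\epsilon$ we obtain homeomorphisms $h$ and $h'$, from $\widehat X$ and $\widehat X'$ respectively, onto the same set $\{\rho\ge\epsilon\}\subset\mathbb K^N$.

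The homeomorphism $h^{-1}h'=h^{-1}\widehat\pi h'$ is within $\eta$ of $\widehat\pi h'$. By uniform continuity, $\widehat\pi h'$ tends uniformly to $\widehat\pi$ as $\eta\to0$. ∎

**Theorem II.4.** *Let $\mathbb P^N=X_0\leftarrow X_1\leftarrow\cdots$ be morphisms of models, each the identity on affine space. Then $\mathcal B=\varprojlim\widehat X_j$ is a ball compactification of $\mathbb K^N$.*

*Proof.* By Proposition II.3 and Brown's theorem, $\mathcal B$ is a closed ball. The inverse image of $\mathbb K^N\subset\widehat X_0$ is an open copy of $\mathbb K^N$, so it lies in the interior of $\mathcal B$.

Conversely, compose the projection $\mathcal B\to\widehat X_j$ with a mapping $h:\widehat X_j\to\mathbb K^N$ from Lemma II.2. Taking $j$ large and then $\eta$ small, we get mappings $\mathcal B\to\mathbb K^N\subset\mathcal B$ arbitrarily close to the identity. By Brouwer's theorem, an interior point of a ball belongs to the image of every self-mapping close enough to the identity. So the interior is exactly $\mathbb K^N$. ∎

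## III. Extending polynomial mappings to a ball

**Theorem III.1.** *Let $f_1,f_2,\dots$ be polynomial mappings $\mathbb K^N\to\mathbb K^N$. There is a ball compactification $\mathcal B$ of $\mathbb K^N$ such that every $f_i$ extends to a continuous mapping $\mathcal B\to\mathcal B$. If the $f_i$ form a group of automorphisms, the extensions define an action by homeomorphisms.*

*Proof.* Set $X_0=\mathbb P^N$. Given $X_j$, embed affine space in $(X_j)^{j+1}$ by $(\mathrm{id},f_1,\dots,f_j)$, and let $X_{j+1}$ be a resolution of the closure of the image. Then $\mathrm{id},f_1,\dots,f_j$ all extend to morphisms $X_{j+1}\to X_j$. The extensions of the identity define $\mathcal B$, by Theorem II.4.

By Lemma II.1, for $j\ge i$ the mapping $f_i$ extends to a continuous mapping $\mathcal B\to\widehat X_{j+1}\to\widehat X_j$. These extensions are compatible with the projections, since they are compatible on the dense set $\mathbb K^N$. So they define a mapping $\mathcal B\to\mathcal B$. By density again, extension respects composition. ∎

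**Theorem III.2.** *For $N\ge2$, there is no ball compactification of $\mathbb K^N$ to which all the shears $x_i\mapsto x_i+tx_j^2$ (with $i\ne j$ and $t\in\mathbb K$) extend continuously.*

*Proof.* Suppose $\mathcal B$ is one. Identify it with the Euclidean unit ball, centered at the origin of $\mathbb K^N$, and use this metric. Fix $i,j$, write $s_t$ for the shear, and set
$$\nu(t)=\sup_{x\in\mathbb K^N}\operatorname{dist}(s_tx,x).$$
This function is lower semicontinuous, and $\nu(t-t')$ is the uniform distance between $s_t$ and $s_{t'}$.

The space $C(\mathcal B,\mathcal B)$ is separable, so countably many translates of the closed set $\{\nu\le\epsilon\}$ cover $\mathbb K$. By Baire's theorem this set has interior, and therefore $\nu\le2\epsilon$ near $0$. Thus $\nu(t)\to0$ as $t\to0$.

Let $Q_R=\{\max|x_i|=R\}$, and take $x\in Q_R$ with $|x_j|=R$. We can move $x$ to $(R,\dots,R)$ by $N$ shears with $|t|\le2/R$: first adjust the other coordinates using $x_j$, then adjust $x_j$. So the diameter of $Q_R$ in $\mathcal B$ tends to $0$.

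But for large $R$, the set $Q_R$ separates the concentric ball of radius $1/2$ from $\partial\mathcal B$. Its diameter is then at least $1$, a contradiction. ∎

## IV. Solenoids for Hénon–Sibony mappings

Let $f$ be a polynomial automorphism of $\mathbb C^N$ of degree at least $2$, and let $f_\pm$ be the homogeneous part of top degree of $f^{\pm1}$. The indeterminacy set $I^\pm$ of $f^{\pm1}$ is the subset $\{f_\pm=0\}$ of the hyperplane at infinity. The mapping $f$ is *Hénon–Sibony*, or regular [Si], if $I^+\cap I^-=\emptyset$. Set
$$\Lambda^\pm=\{v\in\mathbb C^N:\ |v|=1,\ f_\mp(v)=0\}.$$

**Theorem IV.1.** *A Hénon–Sibony mapping $f$ extends to a homeomorphism of a ball compactification whose boundary $S$ contains disjoint compact invariant sets $\Sigma^+,\Sigma^-$ with the following properties.*

*a) The restriction of $f^{\pm1}$ to $\Sigma^\pm$ is conjugate to the shift on the space of sequences $(v_i)_{i\in\mathbb Z}$ in $\Lambda^\pm$ with $v_{i+1}=f_\pm(v_i)/|f_\pm(v_i)|$.*

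*b) As $m\to+\infty$, the iterates $f^{\pm m}$ tend to $\Sigma^\pm$ uniformly on compact subsets of $S-\Sigma^\mp$.*

For $N=2$, the sets $\Lambda^\pm$ are circles and the $\Sigma^\pm$ are the usual solenoids.

*Proof.* Comparing degrees in $f^{-1}f=ff^{-1}=\mathrm{id}$ gives $f_-\circ f_+=f_+\circ f_-=0$. So $f^{\pm1}$ sends the points at infinity outside $I^\pm$ into $I^\mp$. In particular it maps $\mathbb P^N-I^\pm$ into itself.

Let $Y$ be a resolution of the closure of the graph of $f$, with projections $\pi,\tilde f:Y\to\mathbb P^N$. By the resolution theorem, $\pi$ is an isomorphism over the complement of $I^+$, and $\tilde f$ is one over the complement of $I^-$. Define
$$X_j=\{(w_{-j},\dots,w_{j-1})\in Y^{2j}:\ \tilde f(w_{i-1})=\pi(w_i)\}.$$
Write $z_i=\pi(w_i)$ and $z_{i+1}=\tilde f(w_i)$. The coordinate $z_0$ identifies the set of orbit segments in $\mathbb C^N$ with $\mathbb C^N$.

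We claim that $X_j$ is a model. At a given point, let $l\le j-1$ be the largest index with $z_l\in I^+$, or $l=-j$ if there is none.

- For $l<i<j$ we have $z_i\notin I^+$, so nearby $w_i=\pi^{-1}\tilde f(w_{i-1})$.
- For $-j<i\le l$ we have $z_i\in I^+$, by descending induction. Hence $z_i\notin I^-$, and nearby $w_{i-1}=\tilde f^{-1}\pi(w_i)$.

Thus $w_l$ is a local isomorphism to $Y$ respecting the boundaries, which proves the claim.

By Theorem II.4, $\mathcal B=\varprojlim\widehat X_j$ is a ball compactification. The two shifts $X_{j+1}\to X_j$ extend $f^{\pm1}$, so $f$ extends to a homeomorphism of $\mathcal B$. Let $\Sigma^\pm$ be the set where $z_i\in I^\mp$ for all $i$.

Each $z_i$ lifts to a mapping $v_i:\mathcal B\to\widehat{\mathbb P^N}$. Away from $I^+$, the mapping induced by $f$ on the sphere of directions is $f_+/|f_+|$. Moreover $z_{-j}:X_j\to\mathbb P^N$ is an isomorphism over the complement of $I^+$. So each sequence $(v_i)$ as in (a) comes from exactly one point of $\Sigma^+$. This proves (a) for $\Sigma^+$.

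On $S$, the condition $z_l\notin I^+$ is open, and it implies $z_i\in I^-$ for all $i>l$. So on a compact subset of $S-\Sigma^-$ it holds for a single $l$. The $m$-th image of that subset lies in $\{z_i\in I^-\text{ for all }i>l-m\}$, and these compact sets decrease to $\Sigma^+$. The statements for $f^{-1}$ are symmetric. ∎

## V. The sphere at infinity of a composition of Hénon mappings

We return to $G$. Extend $H_n$ periodically to $n\in\mathbb Z$, and set
$$\mathbb T=\mathbb R/2\pi\mathbb Z,\qquad\alpha_n=\arg a_n\in\mathbb T,\qquad d=d_1\cdots d_k.$$
Define polynomials $x_n$ on $\mathbb C^2$ by $x_1=x$, $x_0=y$ and
$$x_{n+1}+a_nx_{n-1}=p_n(x_n).$$
Then $x_n\circ G=x_{n+k}$. Write $\theta_n=\arg x_n$ and $t_n=x_{n+1}/x_n^{d_n}$.

Let $\pi_n,\tilde H_n:Y_n\to\mathbb P^2$ be the minimal resolution of $H_n$. The space $X_\infty$ of [HPV, Sections IV and XI] consists of the sequences $w_n\in Y_n$ with $\tilde H_n(w_n)=\pi_{n+1}(w_{n+1})$. The ball of [HPV] is the projective limit of the real oriented blow-ups of its finite truncations. From now on $S$ is the boundary of this ball, and $g:S\to S$ is induced by the shift.

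### The divisor at infinity

Fix $n$ and write $(y,x,z)=(x_{n-1},x_n,x_{n+1})$. The coordinates of [HPV, Section III] are $X_1=1/x$ and $X_j=x^j/y$ for $2\le j\le d_n$.

The first $d_n$ blow-ups give a chain of lines $E_1^-,\dots,E^-_{d_n}=L$, where $E_j^-$ has coordinate $x^j/y$. They also give a line $B$, with coordinate $x$, which meets $L$.

The remaining point of indeterminacy lies on $L$, and $(1/x,t_n)$ are local coordinates centered there. Since $H_n=[z/x:1:1/x]$, the last $d_n-1$ blow-ups occur at the origins of the charts $(1/x,z/x^j)$, for $j=d_n,\dots,2$. They give a chain $L=E^+_{d_n},\dots,E_1^+$, where $E_j^+$ has coordinate $x^j/z$.

Away from the double points, the divisor has equation $1/y=0$ along $B$, and $1/x=0$ elsewhere. At the double points the local coordinates are
$$\Bigl(\frac{x^j}y,\frac y{x^{j+1}}\Bigr)\text{ at }E_j^-\cap E^-_{j+1},\qquad\Bigl(\frac{x^j}z,\frac z{x^{j+1}}\Bigr)\text{ at }E_j^+\cap E^+_{j+1},\qquad\Bigl(\frac1x,\frac{x^{d_n}}y\Bigr)\text{ at }B\cap L.\tag{5.1}$$

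In $X_\infty$ these divisors follow one another, with $E_1^+\subset Y_n$ identified with $E_1^-\subset Y_{n+1}$. There are also two limit points, at $n=-\infty$ and $n=+\infty$. The projection to $Y_n$ is an isomorphism except over two points. The point $x/y=\infty$ of $E_1^-$ receives everything to the left of the $n$-th divisor, and the point $x/z=\infty$ of $E^+_1$ receives everything to its right [HPV, IV.6, IV.8, XI.3].

### Coordinates on the sphere

Let $M_n$ and $B_n$ be the parts of $S$ above the lines $L$ and $B$ of $Y_n$. Let $C_n$ be the part above the chain of lines strictly between the $n$-th and the $(n+1)$-st line $L$. Let $\Sigma^\pm$ be the part above the point $n=\mp\infty$. The compact sets
$$S_{<m}=\Sigma^+\cup\bigcup_{n<m}(M_n\cup B_n\cup C_n),\qquad S_{>m}=\Sigma^-\cup\bigcup_{n>m}(C_{n-1}\cup M_n\cup B_n)$$
form bases of neighborhoods of $\Sigma^+$ and $\Sigma^-$ in $S$.

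Let $\widehat{\mathbb C}$ be the radial compactification of $\mathbb C$, and let $P$ be the real oriented blow-up of $\mathbb P^1$ at $0,1,\infty$. The functions $\arg t$ and $\arg(1-t)$ are continuous on $P$.

**Proposition V.1.** *The angle $\theta_n$ extends continuously to $S$ minus the circle $\{x_n=0\}\subset B_n$. Moreover:*

*a) The mapping $(t_n,\theta_n):M_n\to P\times\mathbb T$ is a homeomorphism, and on $M_n$*
$$\theta_{n+1}=d_n\theta_n+\arg t_n,\qquad\theta_{n-1}+\alpha_n=d_n\theta_n+\arg(1-t_n).\tag{5.2}$$

*b) The mapping $(x_n,\theta_{n+1}):B_n\to\widehat{\mathbb C}\times\mathbb T$ is a homeomorphism, and on $B_n$*
$$\theta_{n+1}=\theta_{n-1}+\alpha_n+\pi.\tag{5.3}$$

*c) There is a homeomorphism $C_n\to\mathbb T^2\times[0,1]$ whose first component is $(\theta_n,\theta_{n+1})$. The ends of $C_n$ are the tori $\{t_n=0\}\subset M_n$ and $\{t_{n+1}=1\}\subset M_{n+1}$. The boundary of $B_n$ is $\{t_n=\infty\}\subset M_n$. Each of these three tori is parametrized by $(\theta_n,\theta_{n+1})$.*

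*d) We have*
$$\theta_{m+1}=d_m\theta_m\ \text{ on }S_{<m},\qquad\theta_{m-1}=d_m\theta_m-\alpha_m\ \text{ on }S_{>m}.\tag{5.4}$$
*The sequence $(\theta_m)_{m\in\mathbb Z}$ identifies $\Sigma^+$ (resp. $\Sigma^-$) with the solenoid of all solutions of the first (resp. second) recursion.*

*Proof.* In every chart above, except at the point $x=0$ of $B$, the function $x$ is a unit times a Laurent monomial in the equations of the divisor. This gives the continuity of $\theta_n$.

On all the $E_j^\pm$ we have $1-t_n=a_ny/x^{d_n}$, since $p_n$ is monic. So $t_n$ is a coordinate on $L$, and (5.2) follows. For $j<d_n$, the function $t_n$ equals $1$ on $E_j^-$ and $0$ on $E_j^+$, which gives (5.4). On $B$ we have $z/y=-a_n$, which gives (5.3).

The circle above an ordinary point of $E^\pm_j$ is parametrized by $\arg x$. The circle above an ordinary point of $B$ is parametrized by $\arg y$, or equivalently by $\arg z$. Each pair of monomials in (5.1) has an exponent matrix of determinant $\pm1$. So the torus above a double point is parametrized by $(\arg x,\arg y)$ in the first and third cases, and by $(\arg x,\arg z)$ in the second. This gives (a) and (b).

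It also shows that the part of $C_n$ above one line of the chain is $\mathbb T^2\times[0,\infty]$, parametrized by $\theta_n$, $\theta_{n+1}$ and the modulus of the coordinate of the line. Placing these end to end gives (c).

Finally, $\Sigma^\pm$ is a projective limit of circles above ordinary points of the lines $E_1^\mp\subset Y_m$, and these circles are parametrized by $\theta_m$. This finishes (d). ∎

Let $G'$ be a second composition. We mark the objects attached to it with primes.

**Corollary V.2.** *If $k'=k$, and $d'_n=d_n$ and $\alpha'_n=\alpha_n$ for all $n$, then $g$ and $g'$ are conjugate.*

*Proof.* Define $F:S\to S'$ to be the identity in the coordinates of Proposition V.1, choosing the interval coordinates on the $C_n$ and $C'_n$ periodically. The gluings involve only the $d_n$, so $F$ is a well-defined bijection, continuous off $\Sigma^\pm$. Both $g$ and $g'$ shift the indices by $k$, so $Fg=g'F$.

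By (5.2)–(5.4), $F$ preserves every $\theta_m$. If $b_i\to b\in\Sigma^\pm$, then every accumulation point of $F(b_i)$ lies in $\Sigma'^\pm$ and has the same angles as $b$. So it equals $F(b)$. Thus $F$ is continuous, and hence a homeomorphism. ∎

## VI. Conjugacy classes at infinity

**Theorem VI.1.** *The homeomorphisms $g$ and $g'$ are topologically conjugate if and only if $k=k'$ and there exist $l\in\mathbb Z$, $\varepsilon=\pm1$ and a $k$-periodic sequence $c_n\in\mathbb T$ such that, for all $n$,*
$$d'_{n+l}=d_n,\qquad c_{n+1}=d_nc_n,\qquad\varepsilon\,\alpha'_{n+l}=\alpha_n+c_{n+1}-c_{n-1}.$$

There are exactly $d-1$ periodic sequences with $c_{n+1}=d_nc_n$. So the conjugacy classes with given degrees form a quotient of $\mathbb T^k$ by a finite group. Taking $k=1$, or summing over a period, gives the following.

**Corollary VI.2.** *Two Hénon mappings are conjugate on their spheres at infinity if and only if they have the same degree and $\arg a'\equiv\pm\arg a\pmod{2\pi}$. For any composition, $g$ determines the argument of the Jacobian up to sign.*

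*Proof of sufficiency in VI.1.* Three operations on $G$ induce conjugacies of the whole construction:

- shifting the indices;
- complex conjugation, which changes the signs of the $\alpha_n$ and $\theta_n$;
- replacing $x_n$ by $e^{ic_n}x_n$, which keeps the polynomials monic because $c_{n+1}=d_nc_n$, and multiplies $a_n$ by $e^{i(c_{n+1}-c_{n-1})}$.

They reduce the statement to Corollary V.2. ∎

For the converse, fix a homeomorphism $F:S\to S'$ with $Fg=g'F$.

Points outside $\Sigma^+\cup\Sigma^-$ are wandering, and periodic points are dense in the solenoids. So $\Sigma^+$ and $\Sigma^-$ are the components of the nonwandering set, and $\Sigma^+$ is the one that attracts wandering orbits. Hence $F(\Sigma^\pm)=\Sigma'^\pm$. Since $g$ has $d-1$ fixed points in $\Sigma^+$, we get $d'=d$.

### Two invariants of paths

Define $\delta_m>0$ for $m\in\mathbb Z$ by $\delta_0=1$ and $\delta_{m+1}=d_m\delta_m$. For a path $\gamma$, let $[\theta]_\gamma\in\mathbb R$ be the increment along $\gamma$ of a continuous lift of the angle $\theta$. Set
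$$\omega^+(\gamma)=\frac{[\theta_m]_\gamma}{\delta_m}\ \text{ if }\gamma\subset S_{<m},\qquad\omega^-(\gamma)=\delta_{m+1}[\theta_m]_\gamma\ \text{ if }\gamma\subset S_{>m}.$$
By (5.4), these numbers do not depend on $m$. So $\omega^\pm$ is defined on all paths in $S-\Sigma^\mp$, and $\omega^\pm(g^{\pm1}\gamma)=d\,\omega^\pm(\gamma)$.

**Lemma VI.3.** *There are constants $\lambda^\pm\ne0$ with $\omega'^\pm(F\gamma)=\lambda^\pm\omega^\pm(\gamma)$ for all such paths.*

*Proof.* By the Stone–Weierstrass theorem, a continuous function on $\Sigma^+$ is uniformly approximated by continuous functions of a single $\theta_m$. Apply this to $\exp(i\theta'_0\circ F)$, and recall that every mapping $\mathbb T\to\mathbb T$ is an integer multiple of the identity plus a real function. On some compact neighborhood $U\subset S_{<m}\cap F^{-1}(S'_{<0})$ of $\Sigma^+$ we obtain
$$\theta_0'\circ F=j\theta_m+h,$$
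with $j\in\mathbb Z$ and $h:U\to\mathbb R$ continuous.

Put $\lambda^+=j\delta_m$. For paths in $U$,
$$|\omega'^+(F\gamma)-\lambda^+\omega^+(\gamma)|\le2\max|h|.$$
For any path $\gamma$ in $S-\Sigma^-$, this applies to $g^i\gamma$ when $i$ is large. Divide by $d^i$ and let $i\to\infty$ to get equality. Since $\omega'^+$ is not identically zero, $\lambda^+\ne0$. The proof for $\omega^-$ uses $g^{-1}$ in the same way. ∎

**Lemma VI.4.** *After shifting the indices of $G'$, and possibly replacing $G'$ by its complex conjugate, we have $F(B_n)=B_n'$ and $d_n'=d_n$ for all $n$. Moreover $k'=k$ and $\lambda^\pm=1$.*

*Proof.* For paths in $B_n$, equation (5.3) gives
$$(\omega^+,\omega^-)(\gamma)=[\theta_{n+1}]_\gamma\cdot(1/\delta_{n+1},\ \delta_n).$$
On the interior of $M_n$, the mapping $(\theta_{n+1},\theta_{n-1})$ is a submersion, by (5.2). On the interior of $C_n$, so is $(\theta_{n+1},\theta_n)$.

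Consequently, a wandering point has a neighborhood whose paths give collinear vectors $(\omega^+,\omega^-)$ exactly when it is interior to some $B_n$. By Lemma VI.3, $F(B_n)=B'_{\sigma(n)}$ for a bijection $\sigma$ of $\mathbb Z$.

A generator of $\pi_1(B_n)$ goes to a generator, so there are signs $\varepsilon_n$ with
$$\lambda^-\delta_n=\varepsilon_n\delta'_{\sigma(n)},\qquad\lambda^+/\delta_{n+1}=\varepsilon_n/\delta'_{\sigma(n)+1}.$$
The first equation shows that $\varepsilon_n=\varepsilon$ is constant and that $\sigma$ is increasing. So $\sigma$ is a translation, and we shift the indices to make it the identity.

Now $\delta_0=\delta'_0=1$ gives $\delta_n'=\delta_n$ and $\lambda^\pm=\varepsilon$. Hence $d_n'=d_n$. Since $g(B_k)=B_0$, we also have $k'=k$. Complex conjugation changes the sign of $\varepsilon$. ∎

### The holonomy

Let $\Omega$ be the complement in $S$ of the solenoids and all the $B_n$. Call two points of $\Omega$ equivalent if they are joined by a path in $\Omega$ on every subpath of which $\omega^+=\omega^-=0$. We call the equivalence classes *leaves*. The homeomorphism $F$ sends leaves to leaves.

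The set $\Omega$ is covered by the open sets
$$W_n=\bigl(M_n\cap\{t_n\notin[1,\infty]\}\bigr)\ \cup\ C_n\ \cup\ \bigl(M_{n+1}\cap\{t_{n+1}\notin[-\infty,0]\}\bigr),$$
where each slit includes the circles above its endpoints. Only consecutive $W_n$ meet.

Let $\operatorname{Arg}$ be the principal value, in $(-\pi,\pi)$. Define a continuous mapping $\Theta_n=(\psi_n,\varphi_{n+1}):W_n\to\mathbb T^2$ by
$$\psi_n=\theta_n+\frac{\operatorname{Arg}(1-t_n)}{d_n}\ \text{ on }M_n,\qquad\varphi_{n+1}=\theta_{n+1}+\frac{\operatorname{Arg}t_{n+1}}{d_{n+1}}\ \text{ on }M_{n+1},$$
with $\psi_n=\theta_n$ and $\varphi_{n+1}=\theta_{n+1}$ elsewhere. By (5.2) and (5.4), we have $d_n\psi_n=\theta_{n-1}+\alpha_n$ and $d_{n+1}\varphi_{n+1}=\theta_{n+2}$ on $W_n$. So for paths in $W_n$,
$$\omega^-(\gamma)=\delta_{n+1}[\psi_n]_\gamma,\qquad\omega^+(\gamma)=[\varphi_{n+1}]_\gamma/\delta_{n+1}.\tag{6.1}$$

Put $u=t_n/(1-t_n)$, so that $\partial B_n$ lies above $u=-1$. On $M_n\cap W_n$ the pair $(u,\psi_n)$ is a system of coordinates, with $u\notin[-\infty,-1]$, and
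$$\arg u=\varphi_{n+1}-d_n\psi_n.$$
On $M_n\cap W_{n-1}$ the pair $(1/u,\varphi_n)$ is a system of coordinates, with $1/u\notin[-\infty,-1]$, and
$$\arg u=d_n\varphi_n-\psi_{n-1}-\alpha_n.$$

It follows that every fiber of $\Theta_n$ is an open arc. It consists of a segment crossing $C_n$, prolonged along a ray in each of $M_n$ and $M_{n+1}$. At its left end there are two cases.

- If $\arg u=\pi$, the arc misses $W_{n-1}$ and converges to a point of $B_n$.
- Otherwise its closure misses $B_n$, and the arc meets exactly one fiber of $\Theta_{n-1}$.

The right end behaves symmetrically. On $W_{n-1}\cap W_n$ we have
$$\varphi_{n+1}=d_n\varphi_n,\qquad\psi_{n-1}=d_n\psi_n-\alpha_n,\qquad\varphi_n-\psi_n=\frac{\operatorname{Arg}u}{d_n}.\tag{6.2}$$
In particular, the passage from $\Theta_{n-1}$ to $\Theta_n$ is a homeomorphism between open subsets of $\mathbb T^2$.

A leaf is therefore a chain of fibers, one in each $W_n$ with $i\le n<j$, where $-\infty\le i<j\le\infty$. We regard $\Theta_n$ as a bijection from the set of leaves meeting $W_n$ onto $\mathbb T^2$.

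**Lemma VI.5.** *$F$ maps the leaves meeting $W_n$ onto the leaves meeting $W_n'$. The induced mapping $F_n:\mathbb T^2\to\mathbb T^2$ is a translation.*

*Proof.* Write $B_{-\infty}=\Sigma^+$ and $B_{\infty}=\Sigma^-$. The closure of a leaf with indices $i,j$ meets $B_i$ and $B_j$, and no other $B_m$. So $F$ preserves $i$ and $j$, which proves the first statement.

Parametrize the leaves meeting $W_n$ by a torus $\mathbb T^2\times\{\text{point}\}$ in $C_n$. Locally on this torus, $F_n$ is the composition of $F$, some $\Theta_m'$, and finitely many of the transition mappings (6.2). Hence $F_n$ is continuous.

Both $F$ and the transitions preserve the quantities (6.1). So $F_n$ preserves the increments of both coordinates along every path, and is a translation. ∎

*Proof of necessity in VI.1.* Normalize as in Lemma VI.4, and let $F_n$ be the translation by $(e_n,c_{n+1})$. These constants are $k$-periodic, because $Fg=g'F$.

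Consider the leaves meeting both $W_{n-1}$ and $W_n$. By (6.2), the values of $\varphi_n-\psi_n$ on these leaves fill exactly the arc $(-\pi/d_n,\pi/d_n)$, and the same holds for $G'$. So this arc is invariant under translation by $c_n-e_n$, which forces $e_n=c_n$.

Comparing the first two equations of (6.2) for $G$ and $G'$ now gives
$$c_{n+1}=d_nc_n,\qquad\alpha_n'=\alpha_n+d_nc_n-c_{n-1}.$$
These are the required relations. ∎

*Remark.* With this normalization,
$$\theta'_{n+1}\circ F=\theta_{n+1}+c_{n+1}\quad\text{on }B_n.\tag{6.3}$$
Indeed, $\theta'_{n+1}\circ F-\theta_{n+1}$ is constant on $B_n$, because $F$ preserves $\omega^+$. The constant can be read at the endpoint of a leaf whose left end lies on $B_n$, where $\theta_{n+1}=\varphi_{n+1}$.

## VII. Conjugacies near the sphere at infinity

Now let $k=1$. After conjugating by a translation we may assume that $p$ is *centered*, meaning that it has no term of degree $d-1$. Let $A(p)$ be the set of $\theta\in\mathbb T$ such that the line $e^{i\theta}\mathbb R$ contains a critical value of $p$.

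**Theorem VII.1.** *Let $H,H'$ be Hénon mappings with centered polynomials $p,p'$. Suppose a homeomorphism $F$ between open neighborhoods of $S$ and $S'$ in the closed balls satisfies $FH=H'F$ near $S$. Then $A(p')=\pm(A(p)+c)$ for some $c\in\mathbb T$ with $(d-1)c=0$.*

For example, $(x^2+1-ay,\ x)$ and $(x^2+i-ay,\ x)$ are conjugate on their spheres at infinity, but not on any neighborhoods of them.

*Proof.* By invariance of the boundary, $F(S)=S'$. Normalize as in Lemma VI.4. Then $\alpha'=\alpha$, and by (6.3) and (5.3), $F$ adds a constant $c$ to $\theta_1$ and $\theta_{-1}$ on $B_0$, where $dc=c$.

For large $R$, let $U^\pm$ be the open subset of the ball given by $|x_{\pm1}|>\max(R,|x_0|)$, read projectively at infinity. It contains $B_0$ and $\Sigma^\pm$. It is mapped into itself by $H^{\pm1}$, and its iterates tend uniformly to $\Sigma^\pm$. The arguments of the Böttcher functions of [HO1] are
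$$\vartheta^+=\theta_1+\sum_{m\ge1}d^{-m}\operatorname{Arg}\frac{x_{m+1}}{x_m^d},\qquad\vartheta^-=\theta_{-1}+\sum_{m\ge1}d^{-m}\operatorname{Arg}\frac{ax_{-m-1}}{x_{-m}^d}.$$
The $m$-th quotient is $1+O(1/|x_{\pm m}|)$ on $U^\pm$. So $\vartheta^\pm$ is continuous on $U^\pm$ and equals $\theta_{\pm1}$ on $U^\pm\cap S$. Also $\vartheta^+\circ H=d\vartheta^+$ and $\vartheta^-\circ H^{-1}=d\vartheta^--\alpha$.

On $U^+\cap F^{-1}(U'^+)$, the function $\Delta=\vartheta'^+\circ F-\vartheta^+-c$ satisfies $\Delta\circ H=d\Delta$. It vanishes on $B_0$, hence on all $B_{-m}$ with $m\ge 0$. It therefore vanishes on $\Sigma^+$, every point of which is a limit of points of the $B_{-m}$.

So there is an $m_0$ such that $|d^m\Delta|<\pi/d$ everywhere, for all $m\ge m_0$. Multiplication by $d$ expands this arc of $\mathbb T$, so $d^{m_0}\Delta=0$. Thus $\Delta$ is locally constant, and vanishes near $B_0$. The same argument applies to $\vartheta^-$. Hence, near $B_0$, the homeomorphism $F$ preserves
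$$\chi=\vartheta^+-\vartheta^--\alpha-\pi.$$

Let $x_1\to\infty$ with $x_0$ bounded. Since $p$ is centered, both sums above are $O(|x_1|^{-2})$. Using $-ax_{-1}=x_1-p(x_0)$, we find
$$|x_1|\,\chi=\operatorname{Im}\bigl(e^{-i\theta_1}p(x_0)\bigr)+O(1/|x_1|).$$
For fixed $\theta_1$, the leading term changes sign near each of its zeros, because $p$ is an open mapping. So the closure of $\{\chi=0\}\cap\mathbb C^2$ meets the open disc $\{\theta_1=\theta\}\subset\operatorname{int}B_0$ exactly in $p^{-1}(e^{i\theta}\mathbb R)$.

It follows that $F$ maps $p^{-1}(e^{i\theta}\mathbb R)$ homeomorphically onto $p'^{-1}(e^{i(\theta+c)}\mathbb R)$. The first set is a one-dimensional manifold if and only if $\theta\notin A(p)$, and likewise for the second. Hence $A(p')=A(p)+c$. The sign in the statement accounts for the possible complex conjugation. ∎
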